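\documentclass[lettersize,onecolumn]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{bm}
\usepackage[T1]{fontenc}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Span}{\operatorname{span}}

\begin{document}

\title{An Exponential Lower Bound on Evolving Secret Sharing for an Ideal Access Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In an evolving secret sharing scheme, participants arrive one at a time, their number is unbounded, and shares are never updated. For threshold access structures this costs little: Shamir's scheme has an evolving version in which the $t$-th share of an $\ell$-bit secret has $\ell+O(k\lg t)$ bits. In this paper, we show that for other algebraic schemes the cost is as large as it can be. We give an explicit evolving access structure such that every finite part has an ideal linear scheme, while every evolving scheme gives the $t$-th participant at least $2^t\ell/(3t^2)$ bits for infinitely many $t$. Since $2^{t-1}\ell$ bits suffice for every evolving access structure, the bound is tight up to a factor $O(t^2)$. It holds for nonlinear schemes and, up to a constant factor, for schemes with a small constant error. The structure is the one defined by Shamir's scheme with a multivariate polynomial of degree one. With a fixed number $m\geq5$ of variables, the optimal share size for the worst order of arrival is $t^{m-O(1)}\ell$. The earlier exponential lower bound of Mazor concerns a structure whose finite parts already need long shares, whereas here the whole cost comes from the unbounded number of participants. Finally, we prove that the structure is complete: a perfect scheme for it yields a perfect scheme for every evolving access structure, in which each share consists of two of the original shares.
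\end{abstract}

\section{Introduction}
\IEEEPARstart{A}{secret} sharing scheme distributes a secret among participants so that the qualified sets recover it and the other sets learn nothing. Shamir~\cite{shamir} and Blakley~\cite{blakley} treated the case where the qualified sets are those of size at least $k$. Brickell~\cite{brickell} extended their idea to the vector space construction, in which the dealer chooses a random vector over a finite field and each share is a linear function of it. These schemes are ideal, that is, every share is exactly as long as the secret. The field, however, must be large enough for all the participants, so the dealer needs a bound on their number.

Komargodski, Naor and Yogev~\cite{kny} introduced evolving schemes, which need no such bound. They realized every evolving access structure with a $t$-th share of $2^{t-1}$ bits per bit of the secret. They also gave threshold schemes with logarithmic shares, and asked for algebraic constructions in the manner of Shamir's. Cheng, Cao, Lin and Yu~\cite{cheng} gave one by evaluating Shamir's polynomial at the words of a prefix code, viewed as elements of a polynomial ring. Their $t$-th share has $\ell+O(k\lg t)$ bits. Thus, for thresholds, the price of not knowing the number of participants is an additive term that does not depend on the length $\ell$ of the secret.

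This leads to a basic question about the model. If an access structure is easy for every fixed number of participants, is it still easy when the number is unbounded? In particular, can every vector space scheme be made evolving at a moderate cost? Mazor~\cite{mazor} proved that some evolving access structure needs shares of $2^{t-o(t)}$ bits, but this does not answer the question. His proof finds a finite part of the structure in which the early participants already need such shares, even if the dealer knows all the participants in advance.

We answer both questions negatively. The access structure comes from the polynomial
\begin{equation}\label{eq:poly}
f(y_1,\ldots,y_m)=s+r_1y_1+\cdots+r_my_m,
\end{equation}
whose evaluation points lie in larger and larger finite fields. For $m=1$ this is the $2$-threshold structure. For every $m$, any finite set of participants has an ideal scheme. We show that an evolving scheme may need polynomially long shares when $m\geq5$, and exponentially long shares when the number of variables is unbounded.

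The idea of the proof is the following. The share of a late participant may be arbitrarily long. Its use to a set of early participants, however, is described by a table that lists the recovered secret for each value of their shares, and the number of possible tables is fixed once the early shares are issued. When the field is much larger than this number, the tables seen on a random hyperplane are distributed almost like the tables seen on the whole space. The participants on a hyperplane that misses the origin are unqualified. Hence a large family of randomly chosen tables can be published safely, although their owners together are qualified. Each published table removes $\ell$ bits of entropy from the early shares, and this gives the bound.

\subsection{Our Contributions}
The results of this paper are as follows.
\begin{itemize}
\item We give an evolving access structure whose first $t$ participants have a scheme with shares of fewer than $\ell+\lg\lg(2t)$ bits, and of exactly $\ell$ bits for suitable $\ell$. In every perfect evolving scheme for it, the $t$-th share has at least $2^t\ell/(3t^2)$ bits for infinitely many $t$ (Theorem~\ref{thm:exp}). To our knowledge, no structure with ideal finite parts was previously known to need evolving shares longer than the secret by a factor that persists for long secrets.
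\item For each fixed $m\geq5$, we prove the lower bound $\Omega_m(t^{m-4}\ell)$ for one order of arrival, against an upper bound of $t^m\ell$ for all orders (Theorem~\ref{thm:shamir}). The participants who pay form an ordinary threshold structure among themselves. For $m\geq9$, a polynomial bound also holds when the points simply arrive in order of field size (Theorem~\ref{thm:natural}).
\item The lower bounds hold for every secret length, for nonlinear schemes, and in the presence of constant error and leakage. The dealer may know the structure and the order of arrival, and the later shares may be arbitrarily long.
\item We show that the first structure is complete for perfect evolving secret sharing (Theorem~\ref{thm:complete}).
\end{itemize}

\subsection{Related works}
Evolving schemes were defined in~\cite{kny}. Constructions for fixed and growing thresholds appear in~\cite{kpc,xingyuan,cheng}, and Alon et al.~\cite{alon} built schemes from infinite branching programs. With computational security, short shares are available for several families of structures~\cite{fv,fgv}. Our bounds concern information-theoretic security.

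Mazor's lower bound~\cite{mazor} rests on the entropy argument of Csirmaz~\cite{csirmaz}, and Alon et al.~\cite{alon} proved further lower bounds for infinite hypergraphs. An argument that uses only entropy inequalities among finitely many shares cannot work for our structure, because an ideal scheme for those participants satisfies all such inequalities. Csirmaz and Tardos~\cite{ct} separated on-line from off-line secret sharing in a different model, where the dealer learns the access structure only as the participants arrive. Chor and Kushilevitz~\cite{ck} showed that a secret from a countably infinite domain cannot be shared perfectly. Here the secret and every share have finite domains.

We borrow several tools. The entropy chain in Theorem~\ref{thm:size} is that of Csirmaz~\cite{csirmaz}, and placing the auxiliary participants at sparse positions is Mazor's idea~\cite{mazor}. Lemma~\ref{lem:sample} is an instance of sampling by pairwise independence~\cite{cg}. The set systems that we use are classical codes~\cite{vt,gs,gabidulin,skk}. The new step is Theorem~\ref{thm:tables}, which turns late participants into public tables.

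\subsection{Organization}
Section~\ref{sec:model} fixes the model. Section~\ref{sec:main} defines the access structure, constructs the tables and derives a general bound on the share size. Section~\ref{sec:finite} applies the bound to a fixed number of variables. Section~\ref{sec:infinite} proves the exponential bound and the completeness. Section~\ref{sec:end} discusses the limits of the method and lists open problems.

\section{Models and Notations}\label{sec:model}
We write $[n]=\{1,\ldots,n\}$, $\lg$ for the binary logarithm, and $F_q$ for the field with $q$ elements. Entropy and mutual information are denoted by $H$ and $I$, and $h$ is the binary entropy function. The statistical distance of two distributions is $\Delta(\mu,\nu)=\frac12\|\mu-\nu\|_1$.

Call $q$ \emph{admissible} if $q=2^{2^j}$ for some $j\geq0$. The fields of admissible size form a chain $F_2\subset F_4\subset F_{16}\subset\cdots$, whose union is a countable field $\K$. For a field $F$, the space $F^\infty$ consists of the sequences with finitely many nonzero entries. The unit vectors are $e_1,e_2,\ldots$, and $\langle w,y\rangle=\sum_aw_ay_a$. The rank of a set of vectors and the solvability of a linear system do not change when the field is extended.

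\subsection{Secret Sharing Scheme}
\begin{definition}
An \emph{access structure} on a finite set of participants is a family of nonempty subsets that is closed under taking supersets. Its members are \emph{qualified}, and the other subsets are \emph{unqualified}.
\end{definition}

A scheme specifies, for each secret in $\{0,1\}^\ell$, a joint distribution of the shares. The share $Z_i$ of participant $P_i$ lies in a finite set $\mathcal Z_i$. Its size is $B(Z_i)=\lceil\lg|\mathcal Z_i|\rceil$, so $B(Z_i)\geq H(Z_i)$. For a set $A$ of participants, $Z_A$ is the tuple of their shares and $\mathcal Z_A$ is the product of their share domains. Throughout, $S$ is a uniformly distributed secret.

\begin{definition}\label{def:scheme}
Let $0\leq\varepsilon\leq1/2$ and $\eta\geq0$. An \emph{$(\varepsilon,\eta)$-scheme} satisfies two requirements.
\begin{itemize}
\item Correctness: for each qualified set $A$ there is a map $\mathcal R_A:\mathcal Z_A\to\{0,1\}^\ell$ with $\Pr[\mathcal R_A(Z_A)\neq S]\leq\varepsilon$.
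\item Secrecy: $I(S;Z_C)\leq\eta$ for each unqualified set $C$.
\end{itemize}
A $(0,0)$-scheme is \emph{perfect}. A perfect scheme with $\ell$-bit shares is \emph{ideal}, and an access structure is ideal if it has an ideal scheme for some $\ell$.
\end{definition}

Our bounds are multiples of
\begin{equation}\label{eq:gamma}
\gamma=\ell-\eta-\varepsilon\ell-h(\varepsilon),
\end{equation}
which we always assume to be positive. A perfect scheme has $\gamma=\ell$. A scheme with $\varepsilon=0.01$ and $\eta=0.1\ell$ has $\gamma>0.8\ell$.

\subsection{Evolving Secret Sharing Scheme}
\begin{definition}
An \emph{evolving access structure} on $P_1,P_2,\ldots$ is a family $\mathcal A$ of finite sets such that, for each $t$, the members contained in $\{P_1,\ldots,P_t\}$ form an access structure $\mathcal A_t$. An \emph{evolving $(\varepsilon,\eta)$-scheme} draws each share $Z_t$ from a finite set $\mathcal Z_t$, with a distribution that depends on the secret and the earlier shares. For each $t$, the first $t$ shares must form an $(\varepsilon,\eta)$-scheme for $\mathcal A_t$.
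\end{definition}

A dealer who keeps an internal state is covered as well, since only the joint distribution of the secret and the shares matters. We recall two known results for comparison. The lower bounds do not depend on them.

\begin{theorem}[\cite{kny}]\label{thm:kny}
Every evolving access structure has a perfect scheme with $B(Z_t)\leq2^{t-1}\ell$.
\end{theorem}

\begin{theorem}[\cite{cheng}]\label{thm:cheng}
The evolving $k$-threshold structure has a perfect scheme with
\[
B(Z_t)=\ell+(k-1)\lfloor\lg t\rfloor+2(k-1)\lfloor\lg(\lfloor\lg t\rfloor+1)\rfloor .
\]
\end{theorem}

\section{Evolving Secret Sharing for the Affine Access Structure over $\K$}\label{sec:main}
In this section, $m$ is a positive integer or $\infty$. The order of arrival plays no role until Section~\ref{sec:finite}.

\subsection{Proposed Access Structure}
We identify the participants with the nonzero points of $\K^m$, and write $Z_y$ for the share of the point $y$.

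\begin{definition}\label{def:affine}
In the \emph{affine access structure} $\mathcal A^{(m)}$, a finite set $A$ is qualified if the origin lies in its affine hull. That is, there are $\lambda_y\in\K$ with
\begin{equation}\label{eq:qual}
\sum_{y\in A}\lambda_y=1,\qquad \sum_{y\in A}\lambda_y\,y=0 .
\end{equation}
\end{definition}

\begin{lemma}\label{lem:basic}
Let $q$ be admissible.
\begin{enumerate}
\item A finite set $A\subseteq F_q^m\setminus\{0\}$ is unqualified if and only if some $w\in F_q^m$ has $\langle w,y\rangle=1$ for all $y\in A$.
\item Let $X$ be a finite linearly independent set, and let $y=\sum_{x\in X}\alpha_xx$ satisfy $y\neq0$ and $\sum_x\alpha_x\neq1$. Then $y\notin X$, and $X\cup\{y\}$ is qualified.
\end{enumerate}
\end{lemma}
\begin{proof}
The system $\langle w,y\rangle=1$, $y\in A$, has no solution exactly when some linear combination of its equations reads $0=1$. This is condition~\eqref{eq:qual}, which proves the first part. For the second part, the coefficients of a point of $X$ sum to $1$, so $y\notin X$. The coefficients of the relation $y-\sum_x\alpha_xx=0$ have a nonzero sum, and dividing by this sum gives~\eqref{eq:qual}.
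\end{proof}

The next lemma is the vector space construction~\cite{brickell}.

\begin{lemma}\label{lem:ideal}
Let $q$ be admissible. The restriction of $\mathcal A^{(m)}$ to a finite subset of $F_q^m\setminus\{0\}$ has a perfect linear scheme with shares of $\lceil\ell/\lg q\rceil\lg q<\ell+\lg q$ bits. In particular, every finite part of $\mathcal A^{(m)}$ is ideal.
\end{lemma}
\begin{proof}
The points lie in $F_q^d$ for some finite $d$. To share $s\in F_q$, choose $r\in F_q^d$ uniformly and set $Z_y=s+\langle r,y\rangle$, as in~\eqref{eq:poly}. A qualified set has a solution of~\eqref{eq:qual} over $F_q$, and then $\sum_y\lambda_yZ_y=s$. For an unqualified set, take $w$ from Lemma~\ref{lem:basic}. The pairs $(s,r)$ and $(s',r+(s-s')w)$ give this set the same shares, so their distribution does not depend on the secret. An $\ell$-bit secret is cut into $\lceil\ell/\lg q\rceil$ field elements, which are shared independently.
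\end{proof}

The lower bounds are governed by the following relation.

\begin{definition}
Let $X$ and $A$ be finite linearly independent sets of points, where $A$ may be empty. We say that $X$ is \emph{far from} $A$ if $\dim\Span(X\cup A)\geq|A|+2$.
\end{definition}

\subsection{Construction of the Decoding Tables}\label{sub:tables}
A \emph{table} for a finite set $X$ is a map from $\mathcal Z_X$ to $\{0,1\}^\ell$. The next theorem says that any evolving scheme for $\mathcal A^{(m)}$ supplies random tables that let prescribed sets decode, and that are jointly harmless to any set from which those sets are far.

\begin{theorem}\label{thm:tables}
Fix an evolving $(\varepsilon,\eta)$-scheme for $\mathcal A^{(m)}$, a finite set $E$ of participants, and nonempty linearly independent sets $X_1,\ldots,X_M\subseteq E$. The distribution of $(S,Z_E)$ extends to a distribution of $(S,Z_E,D_1,\ldots,D_M)$, where $D_i$ is a table for $X_i$, with the following properties.
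\begin{itemize}
\item Correctness: $\Pr[D_i(Z_{X_i})\neq S]\leq\varepsilon$ for each $i\in[M]$.
\item Secrecy: let $A\subseteq E$ be linearly independent, possibly empty, and let $J=\{i:X_i\text{ is far from }A\}$. Then
\begin{equation}\label{eq:secrecy}
I\bigl(S;Z_A,(D_i)_{i\in J}\bigr)\leq\eta .
\end{equation}
\end{itemize}
\end{theorem}

We first describe the tables. Choose a finite $d\leq m$ with $E\subseteq\K^d$. Let $q$ be any admissible number with $E\subseteq F_q^d$, and let $U_i\subseteq F_q^d$ be the span of $X_i$ over $F_q$. Call a point $y=\sum_{x\in X_i}\alpha_xx$ of $U_i$ \emph{good} if $y\neq0$ and $\sum_x\alpha_x\neq1$. For a good point, $X_i\cup\{y\}$ is qualified by Lemma~\ref{lem:basic}, and we define the table $T_i(y)$ by
\begin{equation}\label{eq:table}
T_i(y):\ z\longmapsto\mathcal R_{X_i\cup\{y\}}(z,Z_y),\qquad z\in\mathcal Z_{X_i}.
\end{equation}
For the other points of $U_i$, let $T_i(y)$ be the table with constant value $0^\ell$. Thus $T_i(y)$ is either constant or a function of the single share $Z_y$. For each $i$, the number of possible tables is at most
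\begin{equation}\label{eq:K}
K=2^{\ell|\mathcal Z_E|},
\end{equation}
which does not depend on $q$.

Choose $y_i\in U_i$ uniformly for $i\in[M]$, independently of each other and of the secret and the shares, and set
\begin{equation}
D_i^{(q)}=T_i(y_i).
\end{equation}
The points $y_i$ themselves are discarded. The tuples $(S,Z_E,D_1^{(q)},\ldots,D_M^{(q)})$ take values in one finite set for all $q$. By compactness, their distributions converge along some sequence of admissible $q\to\infty$. We define the distribution of $(S,Z_E,D_1,\ldots,D_M)$ as this limit. Its marginal on $(S,Z_E)$ is the original one.

\subsection{Proofs of Correctness and Secrecy}
We need one lemma. It says that a random hyperplane through $A$ gives a faithful sample of any function with few values.

\begin{lemma}\label{lem:sample}
Let $A\subseteq F_q^d$ be linearly independent with span $V$, and let $U\subseteq F_q^d$ be a subspace with $\dim(U+V)\geq\dim V+2$. Let $\tau$ be a function on $U$ with at most $K$ values, and let $\mu$ be the distribution of $\tau(y)$ for uniform $y\in U$. Choose $w$ uniformly from
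\[
\Omega_A=\{w\in F_q^d:\langle w,x\rangle=1\text{ for all }x\in A\},
\]
and put $U[w]=\{y\in U\setminus V:\langle w,y\rangle=1\}$. Let $\mu_w$ be the distribution of $\tau(y)$ for uniform $y\in U[w]$, or of $\tau(0)$ if $U[w]$ is empty. Then
\begin{equation}
\mathbb E_w\,\Delta(\mu_w,\mu)\leq\sqrt{K/q}+q^{-2}.
\end{equation}
\end{lemma}
\begin{proof}
Since $A$ is linearly independent, $\Omega_A$ is a coset $w_0+V^\perp$. Hence $\langle w,y\rangle$ is uniform on $F_q$ for $y\notin V$. Moreover, $\langle w,y\rangle$ and $\langle w,y'\rangle$ are independent when $y$ and $y'$ are linearly independent modulo $V$. The assumption on dimensions gives
\begin{equation}\label{eq:meet}
|U\cap V|\leq|U|/q^2 .
\end{equation}

For each value $c$ of $\tau$, let $Y_c=\{y\in U\setminus V:\tau(y)=c\}$ and $N_c=|Y_c\cap U[w]|$. Then $N_c$ is a sum of indicators over $y\in Y_c$, and $\mathbb E N_c=|Y_c|/q$. Only the pairs $y,y'\in Y_c$ that are dependent modulo $V$ contribute to its variance, and each contributes at most $\Pr[\langle w,y\rangle=\langle w,y'\rangle=1]\leq1/q$.

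Such a pair has $y'=ay+u$ with $a\in F_q$ and $u\in U\cap V$. As $\langle w,u\rangle=\langle w_0,u\rangle$, both inner products can equal $1$ only if $a=1-\langle w_0,u\rangle$. So for a given $y$, at most $|U\cap V|$ points $y'$ contribute. By~\eqref{eq:meet},
\begin{equation}
\operatorname{Var}N_c\leq|Y_c|\,|U|/q^3 .
\end{equation}

Put $\nu_w(c)=qN_c/|U|$ and $\bar\mu(c)=|Y_c|/|U|$. Then $\nu_w(c)$ has mean $\bar\mu(c)$ and variance at most $\bar\mu(c)/q$. The Cauchy--Schwarz inequality gives
\begin{equation}
\mathbb E_w\|\nu_w-\bar\mu\|_1\leq\sum_c\sqrt{\bar\mu(c)/q}\leq\sqrt{K/q}.
\end{equation}
Also $\|\bar\mu-\mu\|_1=|U\cap V|/|U|\leq q^{-2}$.

It remains to check that $\Delta(\mu_w,\mu)\leq\|\nu_w-\mu\|_1$. If $U[w]$ is empty, the right side equals $1$. Otherwise $\mu_w=\nu_w/\|\nu_w\|_1$, so
\[
\|\mu_w-\nu_w\|_1=\bigl|1-\|\nu_w\|_1\bigr|\leq\|\nu_w-\mu\|_1,
\]
and the triangle inequality finishes the proof.
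\end{proof}

We now prove Theorem~\ref{thm:tables}.

\medskip
\noindent\textbf{The proof of Correctness.} The coefficients of $y_i$ in the basis $X_i$ are uniform, and $X_i$ is nonempty. So they sum to $1$ with probability $1/q$, and they all vanish with probability at most $1/q$. For each fixed good point $y$, definition~\eqref{eq:table} gives $\Pr[T_i(y)(Z_{X_i})\neq S]\leq\varepsilon$. Since $y_i$ is independent of the secret and the shares,
\begin{equation}
\Pr\bigl[D_i^{(q)}(Z_{X_i})\neq S\bigr]\leq\varepsilon+2/q .
\end{equation}
Passing to the limit proves the claim.

\medskip
\noindent\textbf{The proof of Secrecy.} Fix $A$ and $J$ as in the theorem, and fix $q$. We simulate the tables $(D_i^{(q)})_{i\in J}$ from the shares of an unqualified set.

Independently of the secret and the shares, choose $w\in\Omega_A$ uniformly. Given $w$, choose $y_i'\in U_i[w]$ uniformly and independently for $i\in J$, with $y_i'=0$ if $U_i[w]$ is empty. Put
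\[
D_i'=T_i(y_i'),\qquad R=\bigl(w,(y_i')_{i\in J}\bigr).
\]

First, the simulated tables are safe. For each value of $R$, the set
\[
C=A\cup\{y_i':i\in J,\ y_i'\neq0\}
\]
lies on the hyperplane $\langle w,y\rangle=1$, so it is unqualified by Lemma~\ref{lem:basic}. Given $R$, the tuple $(Z_A,(D_i')_{i\in J})$ is a function of $Z_C$. As $R$ is independent of the secret and the shares,
\begin{equation}\label{eq:sim}
I\bigl(S;Z_A,(D_i')_{i\in J}\bigr)\leq I\bigl(S;Z_A,(D_i')_{i\in J}\,\big|\,R\bigr)\leq\eta .
\end{equation}

Second, the simulation is accurate. Condition on the secret and on the shares of all the points of $F_q^d\setminus\{0\}$. Then each $T_i$ is a fixed function on $U_i$ with at most $K$ values. For $i\in J$, the set $X_i$ is far from $A$, so Lemma~\ref{lem:sample} applies with $U=U_i$ and $\tau=T_i$. Let $\mu_i$ and $\mu_{i,w}$ be the distributions of that lemma. Under the conditioning, $(D_i^{(q)})_{i\in J}$ has distribution $\prod_i\mu_i$, and $(D_i')_{i\in J}$ has distribution $\mathbb E_w\prod_i\mu_{i,w}$. Their distance is at most
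\begin{equation}
\mathbb E_w\,\Delta\Bigl(\prod_{i\in J}\mu_{i,w},\prod_{i\in J}\mu_i\Bigr)
\leq\sum_{i\in J}\mathbb E_w\,\Delta(\mu_{i,w},\mu_i)
\leq M\bigl(\sqrt{K/q}+q^{-2}\bigr)=:\delta_q .
\end{equation}
Averaging over the conditioning shows that the distributions of $(S,Z_A,(D_i^{(q)})_{i\in J})$ and $(S,Z_A,(D_i')_{i\in J})$ are within distance $\delta_q$.

The numbers $M$ and $K$ do not depend on $q$, so $\delta_q\to0$. Along the sequence chosen in Subsection~\ref{sub:tables}, both distributions therefore converge to that of $(S,Z_A,(D_i)_{i\in J})$. Mutual information is continuous on a fixed finite alphabet, so~\eqref{eq:sim} implies~\eqref{eq:secrecy}. The limit was chosen without reference to $A$, and thus it serves all the sets $A$ at once. \hfill$\square$

\subsection{The Share Size}
We now apply the argument of Csirmaz~\cite{csirmaz} to the tables.

\begin{theorem}\label{thm:size}
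Let $X_1,\ldots,X_M$ be nonempty linearly independent subsets of a finite set $E$ of participants, such that $X_i$ is far from $X_j$ whenever $i<j$. Every evolving $(\varepsilon,\eta)$-scheme for $\mathcal A^{(m)}$ satisfies
\begin{equation}
\sum_{y\in E}B(Z_y)\geq H(Z_E)\geq M\gamma-\ell .
\end{equation}
\end{theorem}
\begin{proof}
Take the tables of Theorem~\ref{thm:tables}, and write $D_{<j}=(D_1,\ldots,D_{j-1})$. Secrecy with $A=X_j$ gives
\[
H(S\mid Z_{X_j},D_{<j})\geq\ell-\eta .
\]
Correctness and Fano's inequality give
\[
H(S\mid Z_{X_j},D_{<j},D_j)\leq\varepsilon\ell+h(\varepsilon).
\]
Since $X_j\subseteq E$, it follows that
\begin{equation}
I(S,Z_E;D_j\mid D_{<j})\geq I(S;D_j\mid Z_{X_j},D_{<j})\geq\gamma .
\end{equation}
Summing over $j$ with the chain rule, we obtain
\[
M\gamma\leq I(S,Z_E;D_1,\ldots,D_M)\leq H(S,Z_E)\leq\ell+H(Z_E).\qedhere
\]
\end{proof}

\noindent\textbf{Example.} Let $m=7$ and $E=\{e_1,\ldots,e_7\}$. For subsets of $E$, the set $X$ is far from $A$ exactly when $|X\setminus A|\geq2$. Regard $E$ as the Fano plane. List first $E$ itself, then the seven complements of lines, and then the seven lines. Two distinct lines meet in one point, so each set in the list has at least two elements outside each later set. Thus $M=15$, and in any perfect evolving scheme these seven participants hold at least $14\ell$ bits together. If the dealer knows any bound on the number of participants, then $7\ell$ bits suffice for them for suitable $\ell$, by Lemma~\ref{lem:ideal}.

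\section{Lower Bounds for a Fixed Number of Variables}\label{sec:finite}
In this section, $m$ is finite.

\subsection{Shamir's Participants with a Few Others}
For $a\in\K\setminus\{0\}$, call $(a,a^2,\ldots,a^m)$ a \emph{Shamir point}. At such a point,~\eqref{eq:poly} is the usual share $s+r_1a+\cdots+r_ma^m$. Any $m$ Shamir points are linearly independent, and a set of Shamir points is qualified exactly when it has at least $m+1$ members.

In the \emph{Shamir order}, the other points arrive at the times $2,4,8,\ldots$, and the Shamir points arrive at all remaining times. The first $t$ participants then include $n=t-\lfloor\lg t\rfloor$ Shamir points.

\begin{theorem}\label{thm:shamir}
Let $m\geq5$. In the Shamir order, every evolving $(\varepsilon,\eta)$-scheme for $\mathcal A^{(m)}$ satisfies
\begin{equation}\label{eq:shamir}
\sum_{i\leq t}B(Z_i)\geq\frac1n\binom{n}{m-2}\gamma-\ell,\qquad n=t-\lfloor\lg t\rfloor ,
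\end{equation}
even when the sum is restricted to the Shamir points. In particular, $B(Z_t)=\Omega_m(t^{m-4}\gamma)$ for infinitely many $t$. On the other hand, every order of arrival admits a perfect scheme with $B(Z_t)\leq t^m\ell$.
\end{theorem}
\begin{proof}
Let $E$ consist of the first $n$ Shamir points, numbered by $[n]$. As in~\cite{gs}, classify the $(m-2)$-subsets of $[n]$ by their sum modulo $n$. Let $X_1,\ldots,X_M$ be a largest class, so that $M\geq\binom n{m-2}/n$. Exchanging one element changes the sum modulo $n$, and so $|X_i\setminus X_j|\geq2$ for $i\neq j$. Then $X_i\cup X_j$ contains $m$ Shamir points and spans a space of dimension $m=|X_j|+2$. Theorem~\ref{thm:size} gives~\eqref{eq:shamir}. Its right side has order $t^{m-3}\gamma$, which implies the second claim.

The upper bound is the general scheme of~\cite{kny}, restricted to small sets. A minimal qualified set is affinely independent, so it has at most $m+1$ members. The dealer keeps a string $r_A\in\{0,1\}^\ell$ for each unqualified set $A$ with $|A|\leq m$, starting from $r_\emptyset=s$. When $P_t$ arrives, the dealer considers each such set $A$ of earlier participants.
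\begin{itemize}
\item If $A\cup\{P_t\}$ is qualified, then $P_t$ receives $r_A$.
\item If it is unqualified and $|A|<m$, then the dealer chooses $r_{A\cup\{P_t\}}$ uniformly, and $P_t$ receives $r_A\oplus r_{A\cup\{P_t\}}$.
\end{itemize}
A minimal qualified set adds the strings received along its initial segments and obtains $s$. For an unqualified set $C$, adding a fixed string to every $r_A$ with $A\subseteq C$ changes the secret and preserves the shares of $C$. Hence the scheme is perfect. The $t$-th share has at most $\sum_{i\leq m}\binom{t-1}{i}\ell\leq t^m\ell$ bits.
\end{proof}

With $k=m+1$, the Shamir points alone form the evolving $k$-threshold structure, and by Theorem~\ref{thm:cheng} they need only $\ell+O(k\lg t)$ bits. The theorem shows what happens when a vanishing fraction of the participants stand for other linear functions of the same polynomial. The average share of the first $t$ threshold participants then rises to $\Omega_k(t^{k-5}\ell)$ bits in any perfect scheme.

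\subsection{Arrival in Order of Field Size}
A polynomial lower bound does not require a specially chosen order. Call an order \emph{natural} if, for each admissible $Q$, the nonzero points of $F_Q^m$ arrive before all the others.

\begin{theorem}\label{thm:natural}
Let $m\geq4$, let $Q$ be admissible, and let $t=Q^m-1$. In a natural order, every evolving $(\varepsilon,\eta)$-scheme for $\mathcal A^{(m)}$ satisfies
\begin{equation}
\sum_{i\leq t}B(Z_i)\geq t^{m/4-1}\gamma-\ell .
\end{equation}
\end{theorem}
\begin{proof}
We use a lifted rank-metric code~\cite{gabidulin,skk}. Let $r=\lfloor m/2\rfloor$, and identify $F_Q^{m-r}$ with the field $F_{Q^{m-r}}$. As $r\leq m-r$, this field contains elements $\theta_1,\ldots,\theta_r$ that are linearly independent over $F_Q$. Let $\mathcal G$ be the space of $r\times(m-r)$ matrices over $F_Q$ whose rows $g_1,\ldots,g_r$ satisfy $\sum_i\theta_ig_i=0$. It has $Q^{(r-1)(m-r)}$ elements.

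A matrix of rank one has rows $g_i=c_ig$, where $g\neq0$ and the $c_i\in F_Q$ are not all zero. Then $\sum_i\theta_ig_i=g\sum_ic_i\theta_i\neq0$. So every nonzero matrix in $\mathcal G$ has rank at least two.

For $G\in\mathcal G$, let $X_G$ be the set of rows of the matrix $(I_r\mid G)$. This is a linearly independent subset of $E=F_Q^m\setminus\{0\}$. For $G\neq G'$,
\[
\dim\Span(X_G\cup X_{G'})=r+\operatorname{rank}(G-G')\geq r+2 .
\]
Theorem~\ref{thm:size} therefore applies with $M=Q^{(r-1)(m-r)}$. Finally, $(r-1)(m-r)\geq(m^2-2m-3)/4\geq m(m/4-1)$, so $M\geq t^{m/4-1}$.
\end{proof}

\section{Lower Bound for an Unbounded Number of Variables}\label{sec:infinite}
\subsection{The Exponential Bound}
We order the nonzero points of $\K^\infty$ as follows. List those that are not unit vectors as $u_1,u_2,\ldots$, in such a way that the coordinates of $u_j$ lie in a field of admissible size at most $j+1$. This is possible because infinitely many of these points are defined over $F_2$, and they can be used to delay the others. The point $u_j$ arrives at time $2^j$. The unit vectors $e_1,e_2,\ldots$ arrive in this order at the remaining times. Denote the resulting evolving access structure by $\mathcal A^*$.

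\begin{theorem}\label{thm:exp}
For every $t\geq2$, the structure $\mathcal A^*_t$ is ideal, and for every $\ell$ it has a perfect linear scheme with shares of fewer than $\ell+\lg\lg(2t)$ bits. Every evolving $(\varepsilon,\eta)$-scheme for $\mathcal A^*$ satisfies
\begin{equation}\label{eq:exp}
\sum_{i\leq t}B(Z_i)\geq\Bigl(\frac{2^t}{t(t+1)}-1\Bigr)\gamma-\ell\qquad\text{for all }t\geq2 .
\end{equation}
In particular, $B(Z_t)\geq2^t\gamma/(3t^2)$ for infinitely many $t$.
\end{theorem}
\begin{proof}
The first $t$ points are defined over a field of admissible size at most $\lfloor\lg t\rfloor+1\leq\lg(2t)$. The first claim thus follows from Lemma~\ref{lem:ideal}.

The first $t$ participants include $E=\{e_1,\ldots,e_n\}$, where $n=t-\lfloor\lg t\rfloor$. Identify $E$ with $[n]$. As in~\cite{vt}, classify the nonempty subsets of $[n]$ by their sum modulo $n+1$. Let $X_1,\ldots,X_M$ be a largest class, listed by nonincreasing size. Since $2^n\geq2^t/t$ and $n\leq t$,
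\[
M\geq\frac{2^n-1}{n+1}\geq\frac{2^t}{t(t+1)}-1 .
\]

Suppose that $i<j$ and $|X_i\setminus X_j|\leq1$. Since $|X_i|\geq|X_j|$ and the sets differ, $X_j$ arises from $X_i$ by deleting one element $a$, or by replacing it with another element $b$. The two sums then differ by $a$ or by $a-b$, and neither is divisible by $n+1$. This contradiction shows that $|X_i\setminus X_j|\geq2$, so $X_i$ is far from $X_j$. Theorem~\ref{thm:size} gives~\eqref{eq:exp}.

For the last claim, note that $\sum_{i\leq t}2^i/i^2=(2+o(1))2^t/t^2$. If $B(Z_i)<2^i\gamma/(3i^2)$ held for all large $i$, the left side of~\eqref{eq:exp} would be at most $(2/3+o(1))2^t\gamma/t^2$, which is smaller than the right side for large $t$.
\end{proof}

\subsection{Completeness}
The tables also turn a scheme for $\mathcal A^*$ into a scheme for any other evolving access structure. In the following statement, note that $e_{2i}$ arrives at time $2i+O(\lg i)$.

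\begin{theorem}\label{thm:complete}
Suppose that $\mathcal A^*$ has a perfect evolving scheme for $\ell$-bit secrets with share domains $\mathcal Z_y$. Then every evolving access structure $\mathcal A$ has a perfect evolving scheme for $\ell$-bit secrets in which the $i$-th share lies in $\mathcal Z_{e_{2i-1}}\times\mathcal Z_{e_{2i}}$.
\end{theorem}
\begin{proof}
We first realize $\mathcal A_n$ for a fixed $n$, identifying its participants with $[n]$. For $T\subseteq[n]$, put $X_T=\{e_{2i-1},e_{2i}:i\in T\}$. Apply Theorem~\ref{thm:tables} with $E=X_{[n]}$ to the sets $X_T$ with $T\in\mathcal A_n$, and let $D=(D_T)_{T\in\mathcal A_n}$ be the resulting tables.

For a qualified set $T$, we have $D_T(Z_{X_T})=S$ with probability one. If $C$ is unqualified, every qualified $T$ has an element outside $C$, so $X_T$ is far from $X_C$. Hence $(Z_{X_C},D)$ is independent of $S$. The case $C=\emptyset$ shows that $D$ is independent of $S$.

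Fix a value $D^\circ$ of $D$ with positive probability. To share $s$, draw $Z_E$ conditionally on $S=s$ and $D=D^\circ$, and give $(Z_{e_{2i-1}},Z_{e_{2i}})$ to participant $i$. By the previous paragraph, this is a perfect scheme for $\mathcal A_n$. Denote its distribution of shares by $\pi_s^{(n)}$.

The share domains are finite and do not depend on $n$. By a diagonal argument, there is a sequence of $n$ along which, for all $s$ and $t$, the marginal of $\pi_s^{(n)}$ on the first $t$ shares converges. The limits are consistent as $t$ grows. Secrecy of a set says that its marginals for different secrets are equal. Correctness of a set says that the pointwise product of its marginals for two different secrets is zero. Both conditions pass to the limit. The dealer draws each new share from its limiting conditional distribution, given the secret and the earlier shares.
\end{proof}

\subsection{Comparison}
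Table~\ref{tab} compares the share sizes of perfect schemes. In each row, every finite part of the structure is ideal. The lower bounds hold for infinitely many $t$, and those proved here are in bold. Since they are proportional to $\ell$, they cannot be absorbed into an additive term as in Theorem~\ref{thm:cheng}. For instance, no function $g$ allows perfect evolving schemes for $\mathcal A^*$ with $B(Z_t)\leq1.99^t\ell+g(t)$ for all $\ell$ and $t$. To see this, fix a large $t$ in~\eqref{eq:exp} and let $\ell$ grow.

\begin{table}[t]
\renewcommand\arraystretch{1.3}
\centering
\caption{Size of the $t$-th share for evolving access structures with ideal finite parts.}
\begin{tabular}{|c|c|c|}
\hline
access structure & upper bound & lower bound\\\hline
$k$-threshold & $\ell+O(k\lg t)$ \cite{cheng} & $\ell$\\\hline
$\mathcal A^{(m)}$, natural order, $m\geq9$ & $t^m\ell$ & $\bm{\Omega(t^{m/4-2}\ell)}$\\\hline
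$\mathcal A^{(m)}$, Shamir order, $m\geq5$ & $t^m\ell$ & $\bm{\Omega_m(t^{m-4}\ell)}$\\\hline
$\mathcal A^*$ & $2^{t-1}\ell$ \cite{kny} & $\bm{2^t\ell/(3t^2)}$\\\hline
\end{tabular}
\label{tab}
\end{table}

\section{Conclusion and Discussion}\label{sec:end}
We showed that an access structure can be ideal for every fixed number of participants and still need evolving shares of $2^{t-O(\lg t)}\ell$ bits, which is essentially the worst possible. Hence no general transformation from ordinary schemes to evolving schemes has subexponential cost in $t$, even if it starts from ideal linear schemes and may introduce a small constant error. A polynomial loss already occurs with five variables. The evolving version of Shamir's scheme in~\cite{cheng} therefore has no counterpart for the general vector space construction.

The proof uses participants whose points lie in fields that are very large compared with the early shares. This is unavoidable, because by Lemma~\ref{lem:ideal} finitely many points over $F_q$ need fewer than $\ell+\lg q$ bits each. The following problems remain open.

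1) Our results do not determine the optimal share size for thresholds. The method gives bounds proportional to $\ell$, and Theorem~\ref{thm:cheng} excludes any such bound beyond $\ell$ for a fixed threshold. Finding the best coefficient of $\lg t$ needs a different argument.

2) The proof works without change over any infinite algebraic extension of a finite field. It relies on large finite subfields, and so it does not cover points over $\mathbb Q$ or over the ring $F_2[x]$. Is the affine access structure equally hard there?

3) The structure $\mathcal A^{(1)}$ has evolving shares of $\ell+O(\lg t)$ bits, while $\mathcal A^{(5)}$ can need $\Omega(t\ell)$ bits. What happens for $m=2,3,4$, and what is the exact exponent between $m-4$ and $m$ in Theorem~\ref{thm:shamir}?

\begin{thebibliography}{99}

\bibitem{shamir}
A.~Shamir, ``How to share a secret,'' \emph{Communications of the ACM}, vol.~22, no.~11, pp.~612--613, 1979.

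\bibitem{blakley}
G.~R. Blakley, ``Safeguarding cryptographic keys,'' in \emph{Proc. AFIPS National Computer Conference}, 1979, pp.~313--317.

\bibitem{brickell}
E.~F. Brickell, ``Some ideal secret sharing schemes,'' in \emph{EUROCRYPT}, 1989, pp.~468--475.

\bibitem{kny}
I.~Komargodski, M.~Naor, and E.~Yogev, ``How to share a secret, infinitely,'' \emph{IEEE Transactions on Information Theory}, vol.~64, no.~6, pp.~4179--4190, 2018.

\bibitem{cheng}
Q.~Cheng, H.~Cao, S.-J. Lin, and N.~Yu, ``A construction of evolving $k$-threshold secret sharing scheme over a polynomial ring,'' arXiv:2402.01144, 2024.

\bibitem{mazor}
N.~Mazor, ``A lower bound on the share size in evolving secret sharing,'' in \emph{Information-Theoretic Cryptography}, LIPIcs, vol.~267, 2023, pp.~2:1--2:9.

\bibitem{kpc}
I.~Komargodski and A.~Paskin-Cherniavsky, ``Evolving secret sharing: dynamic thresholds and robustness,'' in \emph{Theory of Cryptography Conference}, 2017, pp.~379--393.

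\bibitem{xingyuan}
C.~Xing and C.~Yuan, ``Evolving secret sharing schemes based on polynomial evaluations and algebraic geometry codes,'' \emph{IEEE Transactions on Information Theory}, vol.~70, 2024.

\bibitem{alon}
B.~Alon, A.~Beimel, T.~Ben~David, E.~Omri, and A.~Paskin-Cherniavsky, ``New upper bounds for evolving secret sharing via infinite branching programs,'' Cryptology ePrint Archive, Paper 2024/419, 2024.

\bibitem{fv}
D.~Francati and D.~Venturi, ``Evolving secret sharing made short,'' in \emph{ASIACRYPT}, 2024.

\bibitem{fgv}
D.~Francati, S.~Giammusso, and D.~Venturi, ``Beyond the linear barrier: secret sharing for evolving (weighted) threshold access structures with poly-logarithmic share size,'' Cryptology ePrint Archive, Paper 2026/267, 2026.

\bibitem{csirmaz}
L.~Csirmaz, ``The size of a share must be large,'' \emph{Journal of Cryptology}, vol.~10, no.~4, pp.~223--231, 1997.

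\bibitem{ct}
L.~Csirmaz and G.~Tardos, ``On-line secret sharing,'' \emph{Designs, Codes and Cryptography}, vol.~63, pp.~127--147, 2012.

\bibitem{ck}
B.~Chor and E.~Kushilevitz, ``Secret sharing over infinite domains,'' \emph{Journal of Cryptology}, vol.~6, no.~2, 1993.

\bibitem{cg}
B.~Chor and O.~Goldreich, ``On the power of two-point based sampling,'' \emph{Journal of Complexity}, vol.~5, no.~1, pp.~96--106, 1989.

\bibitem{vt}
R.~R. Varshamov and G.~M. Tenengolts, ``Codes which correct single asymmetric errors,'' \emph{Avtomatika i Telemekhanika}, vol.~26, no.~2, pp.~288--292, 1965.

\bibitem{gs}
R.~L. Graham and N.~J.~A. Sloane, ``Lower bounds for constant weight codes,'' \emph{IEEE Transactions on Information Theory}, vol.~26, no.~1, pp.~37--43, 1980.

\bibitem{gabidulin}
E.~M. Gabidulin, ``Theory of codes with maximum rank distance,'' \emph{Problems of Information Transmission}, vol.~21, no.~1, pp.~1--12, 1985.

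\bibitem{skk}
D.~Silva, F.~R. Kschischang, and R.~K\"otter, ``A rank-metric approach to error control in random network coding,'' \emph{IEEE Transactions on Information Theory}, vol.~54, no.~9, pp.~3951--3967, 2008.

\end{thebibliography}
\end{document}
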